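\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=1.25in, bottom=1.25in, left=1in, right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cbar}{\overline{c}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Stabilization at Every Rate in Branching Brownian Motion With Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the expected number of particles in a branching Brownian motion absorbed at a moving boundary. Henderson showed that one particular $t^{-1/2}$ correction to the boundary makes this number converge at the rate $O(\log t/t)$. We treat every rate $O(t^{-p})$. We construct a family of series in $t^{-1/2}$ and $\log t$, with one free parameter at each integer power of $1/t$. A boundary with bounded drift that achieves the rate $O(t^{-p})$ must agree on average with one of these series up to that order. Conversely, for every compactly supported initial datum, a truncation of any one of the series achieves this rate after a correction on a bounded time interval. Among drifts of the form $2+O(1/t)$, dependence on the datum is unavoidable exactly when $p>1$. Finally, the boundary that keeps the expected number constant is given by one of the series up to an exponentially small error, and that series determines the datum.
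\end{abstract}

\maketitle

\section{Introduction}

Let particles move as independent Brownian motions with generator $\partial_x^2$, divide in two at rate one, and be removed when they meet a boundary $X(t)$. Seen from the boundary, this is branching Brownian motion with drift $-\dot X$ and absorption at the origin. If the initial particles have intensity $v_0$, the expected density of particles solves
\begin{equation}\label{e_v}
\begin{cases}
v_t=v_{xx}+v, & x>X(t),\\
v=0, & x\le X(t),\\
v(0)=v_0.
\end{cases}
\end{equation}
We ask how steady the expected population, or mass, $M(t)=\int v(t,x)\,dx$ can be made by the choice of $X$.

Kesten \cite{Kesten} identified $2$ as the critical drift. Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} showed that a further delay $\frac32\log t$ keeps $v$ of order one. For compactly supported data, Henderson \cite{Hen} considered
\begin{equation}\label{e_hen}
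X(t)=2(t+1)-\frac32\log(t+1)-\frac{\cbar}{\sqrt{t+1}}.
\end{equation}
He proved that $M$ converges at the rate $O(\log t/t)$ if $\cbar=3\sqrt\pi$, and at the rate $t^{-1/2}$ otherwise. Berestycki, Brunet, Harris and Roberts \cite{BBHR} obtained the corresponding rates for $v$ itself, for more general boundaries and tails, with errors that again stop at $\log t/t$. We show that Henderson's two rates begin an infinite hierarchy, and we describe all of it.

\subsection*{Statement of Results}

\begin{nota}
We write $f\lesssim g$ if $f\le Cg$ for all large $t$, with $C$ independent of the time and space variables. We write $f=O(g)$ if $|f|\lesssim g$.
\end{nota}

A \emph{datum} is a finite, non-negative, non-zero measure $v_0$. A \emph{boundary} is a continuous function on $[0,\infty)$ that is locally Lipschitz on $(0,\infty)$. The solution $v(t,\cdot)$ is $e^t$ times the density of Brownian motion started from $v_0$ and killed at $X$. We always assume that no mass is killed instantly, so that $v(t)\to v_0$ weakly as $t\downarrow0$. This holds if $v_0$ is carried by $(X(0),\infty)$.

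To each real sequence $a=(a_0,a_1,\dots)$ we attach polynomials $P_0,P_1,\dots$ by the recursion \eqref{e_recursion} below. The polynomial $P_n$ has degree at most $n/2$ and depends only on the $a_j$ with $j\le n/2$. Moreover $P_{2j}(0)=a_j$, and
\begin{equation}\label{e_constants}
P_0=a_0,\qquad P_1=-3\sqrt\pi,\qquad P_2(\ell)=\mu\ell+a_1,\qquad \mu=\tfrac98(5-6\log2).
\end{equation}
We put
\[
X_{a,N}(t)=2t-\frac32\log t+\sum_{n<N}\frac{P_n(\log t)}{t^{n/2}}.
\]

\begin{thm}\label{t_rates}
Let $p>0$, let $N\ge3$ be an odd integer with $N>2p$, and suppose that $\int_0^\infty x^{2p+1}e^x\,v_0(dx)<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\dot X=O(1)$ and that $M=\alpha+O(t^{-p})$ with $\alpha>0$. Then, for some $a$,
\[
\sup_{0\le h\le1}\Big|\int_t^{t+h}(X-X_{a,N})\,ds\Big|\lesssim t^{-p}.
\]
\item Suppose that $X=X_{a,N}+\eta+O(t^{-p})$, where $\eta$ is $C^1$ and $|\eta|+t|\dot\eta|\lesssim t^{-\kappa}$ for some $\kappa>\max(0,p-\frac12)$. Then there is $\alpha>0$ such that
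\[
\text{either}\quad e^{\eta}M=\alpha+O(t^{-p})\qquad\text{or}\quad e^{\eta}M=\alpha+(c+o(1))t^{-j},
\]
where $c\ne0$ and $j$ is an integer with $1\le j<p$.
\item Let $v_0$ have compact support, let $a$ be arbitrary, and let $X_*$ be a boundary that equals $X_{a,N}$ for large $t$. Then there is a boundary $X$ with $X-X_*\in C_c^\infty(0,\infty)$ for which $M=\alpha+O(t^{-p})$ with $\alpha>0$.
\end{enumerate}
\end{thm}

Thus every polynomial rate is attained by a boundary that is eventually given by an explicit formula, independent of the datum. If $X$ has an expansion in powers of $t$ and $\log t$, the conclusion of (a) says that $X=X_{a,N}+O(t^{-p})$, and (c) shows that there is no other restriction on its behavior at infinity.

Part (b) sharpens the rates of \cite{Hen} to asymptotic formulas. For the boundary \eqref{e_hen}, take $p=\frac34$ and $\eta=(3\sqrt\pi-\cbar)t^{-1/2}$, or $p=1$ and $\eta=-\mu\log t/t$. This gives
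\[
\frac{M}{\alpha}=1+\frac{\cbar-3\sqrt\pi}{\sqrt t}+O(t^{-3/4}),\qquad\text{and}\qquad
\frac{M}{\alpha}=1+\mu\frac{\log t}{t}+O(t^{-1})\ \text{ if }\cbar=3\sqrt\pi .
\]
With $\eta=0$ and $p=1$, part (b) gives the rate $O(1/t)$ for all compactly supported data at once. Beyond this rate, the boundary has to depend on the datum, as it does in (c).

\begin{thm}\label{t_limit}
Let $\dot X=2+O(1/t)$, and let $v_0\ne\tilde v_0$ be compactly supported data with masses $M$ and $\tilde M$. There is a finite integer $j$, at most the number of sign changes of $v_0-\tilde v_0$, such that $M$ and $\tilde M$ can both equal $1+O(t^{-p})$ only if $p\le j$.
\end{thm}

In particular, such a drift achieves an exponent $p>1$ from at most one starting point. It achieves all exponents for at most one compactly supported datum, up to a constant factor.

The hierarchy ends with exact stabilization. For a compactly supported probability measure $v_0$, there is a unique boundary $L$ for which $M\equiv1$ \cite{BBP}. It is smooth on $(0,\infty)$ by \cite[Theorem 1]{CCS}, applied to the survival probability $e^{-t}$. By \cite{BPT}, in our normalization,
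\begin{equation}\label{e_bpt}
L(t)=2t-\tfrac32\log t+a_0+o(1).
\end{equation}

\begin{thm}\label{t_exact}
For every compactly supported probability measure $v_0$, there are a sequence $a=a(v_0)$ and a constant $K$ such that
\[
|L(t)-X_{a,n}(t)|\le K^n\Big(\frac{n+\log t}{t}\Big)^{n/2}\qquad\text{for all }n\ge1,\ t\ge1.
\]
In particular, $L(t)-X_{a,\lfloor ct\rfloor}(t)=O(e^{-ct})$ for small $c>0$. The map $v_0\mapsto a(v_0)$ is injective.
\end{thm}

We do not know whether the series for $L$ converges.

The proofs compare $v$ with a family of solutions of constant mass. Put
\[
z=x-2t,\qquad \xi=X-2t,\qquad u=e^zv,\qquad W=e^z\int_x^\infty v(t,x')\,dx',
\]
so that $u=W-W_z$. Let
\[
\phi_j(y)=\partial_y^{2j}\big(ye^{-y^2/4}\big),\qquad \Phi_j(t,z)=t^{-1-j}\phi_j(z/\sqrt t).
\]
Then $\phi_j(0)=0\ne\phi_j'(0)$ and $\partial_t\Phi_j=\partial_z^2\Phi_j=\Phi_{j+1}$.

\begin{lem}\label{l_main}
Fix an odd $N\ge3$. For every $a$ there are functions $\xi^a(t)$ and $W^a(t,z)$, defined for large $t$ and depending only on $(a_j)_{j<N/2}$, with the following properties.
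\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\xi^a$ is $C^1$. Both $\xi^a+2t-X_{a,N}$ and $t$ times its derivative are $O(t^{-N/2}\log^Nt)$.
\item The functions $W^a$ and $W^a_z$ are continuous, $W^a\le e^z$, and $W^a=e^z$ for $z\le\xi^a$. For $z>\xi^a$,
\[
W^a_t=W^a_{zz},\qquad t|W^a|+t^{3/2}|W^a_z|+t^2|W^a_{zz}|\lesssim e^{-(z-\xi^a)^2/8t}.
\]
\item For $z\ge0$ we have $W^a=e^{a_0}\Phi_0+O(t^{-5/4})$. If $a$ and $b$ first differ at an index $1\le j<N/2$, then for $z\ge0$,
\[
W^b-W^a=\frac{e^{a_0}(b_j-a_j)}{\phi_j'(0)}\,\Phi_j+O(t^{-5/4-j}).
\]
\end{enumerate}
\end{lem}

\subsection*{Connection With Front Positions in Fisher-KPP}

The first terms of $X_{a,N}$ also locate the front in the Fisher-KPP equation. The logarithmic delay is due to Bramson \cite{Bramson}. The constant $3\sqrt\pi$ was predicted by Ebert and van Saarloos \cite{EvS} and established by Nolen, Roquejoffre and Ryzhik \cite{NRR}. Berestycki, Brunet and Derrida \cite{BBD} found $\mu$ by a formal singularity analysis of the free boundary problem for $L$. Graham \cite{Graham} proved that $\mu$ appears for Fisher-KPP, and he predicted a full series of the form used here.

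The boundary $L$ describes the hydrodynamic limit of the $N$-particle branching Brownian motion with selection. For compactly supported data, Theorem \ref{t_exact} proves the prediction of \cite{BBD} and continues it to all orders. It also strengthens, for such data, the result of \cite{BPT} that the whole function $L$ determines $v_0$.

Several of our tools come from earlier work. Self-similar variables and the adjustment of free parameters one mode at a time are used in \cite{HNRR,Hen,NRR,Graham}. The obstacle problem for the integrated density appears in \cite{CCCS,BBP}, and a reformulation as a Stefan problem, due to Lee, is recalled in \cite{BBP}. We compute the constants in \eqref{e_constants} by the method of \cite{BBD}. Expansions in exponentials with polynomial coefficients, and the use of Dirichlet quotients to prove injectivity, follow Foias and Saut \cite{FS1,FS2}.

\subsection*{Outline of the Paper}

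Section \ref{s_rates} derives parts (a) and (b) of Theorem \ref{t_rates} from Lemma \ref{l_main} by the maximum principle. Section \ref{s_self} collects linear estimates in self-similar variables. Section \ref{s_lemma} proves Lemma \ref{l_main}; the point is that, when the mass is constant, $W_t$ solves a semilinear equation with integer spectrum. Section \ref{s_tuning} proves part (c) and Theorem \ref{t_limit}, and Section \ref{s_exact} proves Theorem \ref{t_exact}.

\section{Deducing the Stabilization Rates From Lemma \ref{l_main}}\label{s_rates}

The functions $u$ and $W$ are caloric, that is, they solve $f_t=f_{zz}$, for $z>\xi$. We have $0<W\le Me^z$, with equality exactly when $z\le\xi$. Since $W_z$ is continuous and $\dot M=M-v_x(t,X)$,
\[
W_t-W_{zz}=-v_x(t,X)\,e^z\mathbf 1_{\{z<\xi\}}\le0
\]
in distributions. Both $u$ and $W$ lie below the solutions of the heat equation on $\R$ with the same initial values. Hence they are $O(t^{-1/2})$, and at each time they have finite moments of order $2p+1$ on $z>0$.

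We alternate between an estimate on the fixed half-line and an estimate near the boundary.

\begin{lem}\label{l_outer}
Let $q\ge-\frac12$ and $\delta>0$. Let $f$ be bounded and continuous on $\{t\ge T,\ z\ge0\}$ and caloric inside, with
\[
\int_0^\infty(1+z)^{2q+1}|f(T,z)|\,dz<\infty,\qquad |f(t,0)|\lesssim t^{-1-q-\delta}.
\]
Then $f=\sum_{0\le j<q}c_j\Phi_j+O(t^{-1-q})$ for $z\ge0$. If $f>0$ and $q>0$, then $c_0>0$.
\end{lem}

\begin{proof}
With $\Gamma_t$ the heat kernel,
\[
f(t,z)=\int_0^\infty\big[\Gamma_{t-T}(z-z')-\Gamma_{t-T}(z+z')\big]f(T,z')\,dz'+\frac1{2\sqrt\pi}\int_T^t\Phi_0(t-s,z)f(s,0)\,ds.
\]
The bracket is odd in $z'$. Its Taylor terms are multiples of $(z')^{2j+1}\Phi_j(t-T,z)$. After removing those with $j<q$, the remainder is $O(t^{-1/2}(z'/\sqrt t)^{2q+1})$. Expanding $\Phi_j(t-T,z)$ in $T$ puts the first integral in the required form.

In the second integral the kernel has mass at most one, so the range $s>t/2$ contributes $O(t^{-1-q})$. For $s<t/2$,
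\[
\Phi_0(t-s,z)=\sum_{0\le j<q}\frac{(-s)^j}{j!}\Phi_j(t,z)+O\big(t^{-1}(s/t)^q\big).
\]
Since $s^qf(s,0)$ is integrable, we may extend the resulting integrals to $s=\infty$ at the cost $O(t^{-1-q})$. Finally, $2\sqrt\pi\,c_0=\int zf(T,z)\,dz+\int f(s,0)\,ds$ when $q>0$.
\end{proof}

Near the boundary we use a barrier. Let $\zeta=-\frac32\log t+O(1)$ with $\dot\zeta=O(1/t)$. Given $q$, let $2\gamma^2=|1+q|+3$ and put
\[
r=\frac{\gamma(z-\zeta+2)}{\sqrt t},\qquad \psi=t^{-1-q}(2r-r^2).
\]
For large $t$, a direct computation shows that in the region $\{z\ge\zeta,\ r\le1\}$,
\begin{equation}\label{e_barrier}
\psi_t-\psi_{zz}\ge t^{-2-q},\qquad \psi_z\le\tfrac12\psi,\qquad \psi\asymp t^{-3/2-q}(2+z-\zeta).
\end{equation}
The curve $r=1$ lies in $z>0$ for large $t$. Below, we first fix a large initial time $T$ and then a large constant $K$.

\begin{lem}\label{l_inner}
Suppose that $M=1+O(t^{-p})$, that $q\le p$, and that
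\begin{equation}\label{e_Hq}
|W-W^a|\lesssim t^{-1-q}\qquad\text{for }z\ge0.
\end{equation}
Then $|W-W^a|\lesssim t^{-3/2-q}(2+z-\xi^a)$ for $z\ge\xi^a$.
\end{lem}

\begin{proof}
Take $\zeta=\xi^a$. Only the region $r\le1$ needs attention. The function $W-W^a$ is subcaloric for $z>\zeta$, and it is at most $(M-1)e^\zeta=O(t^{-3/2-p})$ at $z=\zeta$. The maximum principle gives $W-W^a\le K\psi$.

For the other inequality, extend $\psi$ to $z<\zeta$ by $\psi(t,\zeta)e^{(z-\zeta)/2}$. There $\psi_t-\psi_{zz}\ge-\psi$, and by \eqref{e_barrier}, $\psi_z$ jumps downward across $z=\zeta$. Let $Z=W^a-W-K\psi$ on $\{t\ge T,\ r\le1\}$. For large $K$, the function $Z$ is negative at $t=T$, on $r=1$, and for very negative $z$, locally uniformly in $t$. Also $K\psi\ge|M-1|W^a$, by Lemma \ref{l_main}(ii) and $q\le p$.

Where $Z>0$ we therefore have $W<MW^a\le Me^z$, so $W$ is caloric. There we also have $K\psi<W^a\le e^z$. Hence, on $\{Z>0\}$,
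\[
Z_t-Z_{zz}\le(-e^z+K\psi)\mathbf 1_{\{z<\zeta\}}\le0
\]
in distributions. The maximum principle gives $Z\le0$.
\end{proof}

In the next two proofs, $q$ runs through those of the values $-\frac12,-\frac14,0,\frac14,\dots$ that are smaller than $p$, and $q'=\min(q+\frac14,p)$.

\begin{proof}[Proof of Theorem \ref{t_rates}(a)]
By linearity we may take $\alpha=1$. Since $W(t,0)=O(t^{-1/2})$, we have $\xi<0$ for large $t$.

We first show that \eqref{e_Hq} holds with exponent $p$ for some $a$. It holds with $q=-\frac12$ for any $a$. If it holds for $q$, then Lemma \ref{l_inner} gives $|W-W^a|\lesssim t^{-3/2-q}\log t$ at $z=0$. By Lemma \ref{l_outer},
\[
W-W^a=\sum_{0\le j<q'}c_j\Phi_j+O(t^{-1-q'}),
\]
and \eqref{e_Hq} forces $c_j=0$ for $j<q$. Thus \eqref{e_Hq} holds for $q'$, unless $q$ is an integer $j\ge0$, in which case the term $c_j\Phi_j$ remains. If $j=0$, then $e^{a_0}+c_0>0$ by Lemma \ref{l_outer} applied to $W$, and we remove this term by changing $a_0$. If $j\ge1$, we remove it by changing $a_j$. Both steps use Lemma \ref{l_main}(iii). This proves the claim, and we have not yet used the bound on $\dot X$.

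Let $U=e^{-z}W$ and $U^a=e^{-z}W^a$, viewed as functions of $(t,x)$. Let $X^a=2t+\xi^a$ and $\rho=X-X^a$. Lemma \ref{l_inner} gives
\[
|U-U^a|\lesssim t^{-p}(2+x-X^a)e^{X^a-x}\qquad\text{for }x\ge X^a.
\]
Since $U$ is non-increasing and equals $M$ for $x\le X$, it follows that $U=1+O(t^{-p})$ between $X$ and $X^a$. Therefore
\[
E:=\int_X^\infty U\,dx-\int_{X^a}^\infty U^a\,dx+\rho=O\big(t^{-p}(1+|\rho|)\big).
\]
We have $U_t=U_{xx}+U$ for $x>X$ and $U_x(t,X)=0$, and similarly for $U^a$. Hence
\[
\dot E=E-\rho+(1-M)\dot X.
\]
Integrate over $[t,t+h]$ with $h\le1$. As $\rho$ is Lipschitz, we get $|\int_t^{t+h}\rho|\lesssim t^{-p}(1+|\rho(t)|)$. For $h=1$ the left side is at least $|\rho(t)|-C$, so $\rho$ is bounded. Part (a) now follows from Lemma \ref{l_main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_rates}(b)]
We may assume that $\kappa\le p$. After subtracting a multiple of $t^{-p}$ from $\eta$, the function $\zeta=\xi^a+\eta$ satisfies $0\le\xi-\zeta\lesssim t^{-p}$.

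Let $\sigma\le p$. Suppose that a function $\tilde u$ on $z\ge\zeta$ vanishes at $z=\zeta$ and satisfies
\[
|\tilde u_z|\lesssim t^{-3/2},\qquad|\tilde u_t-\tilde u_{zz}|\lesssim t^{-2-\sigma},\qquad |u-\tilde u|\lesssim t^{-1-\sigma}\ \text{ for }z\ge0.
\]
For $\zeta\le z\le\xi$ we have $|u-\tilde u|=|\tilde u|\lesssim t^{-3/2-p}$. Comparing $\pm(u-\tilde u)$ with $K\psi$ on $\{z>\xi,\ r<1\}$ gives
\begin{equation}\label{e_inner_u}
|u-\tilde u|\lesssim t^{-3/2-\sigma}(2+z-\zeta)\ \text{ for }z\ge\zeta,\qquad M=\int_\zeta^\infty e^{-z}\tilde u\,dz+O(t^{-\sigma}).
\end{equation}

Let $u^a=W^a-W^a_z$. It is caloric for $z>\xi^a$, vanishes at $z=\xi^a$, and has $\int e^{-z}u^a\,dz=1$. We prove by induction that
\begin{equation}\label{e_Hq2}
|u-\alpha u^a|\lesssim t^{-1-q}\qquad\text{for }z\ge0,
\end{equation}
starting from $q=-\frac12$ and $\alpha=0$. If \eqref{e_Hq2} holds, then $\tilde u=\alpha u^a(t,z-\eta)$ satisfies the conditions above with $\sigma=q$. Indeed, $\tilde u-\alpha u^a=O(t^{-3/2-\kappa})$, $\tilde u_t-\tilde u_{zz}=O(t^{-5/2-\kappa})$ and $\kappa+\frac12>p$. Thus $|u-\alpha u^a|\lesssim t^{-3/2-q}\log t+t^{-3/2-\kappa}$ at $z=0$.

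As before, Lemma \ref{l_outer} gives \eqref{e_Hq2} for $q'$, except for a term $c_j\Phi_j$ when $q=j$ is an integer. For $j=0$ we have $c_0>0$, and we remove this term by setting $\alpha=c_0e^{-a_0}$. If $c_j=0$ for all $1\le j<p$, we reach the exponent $p$, and \eqref{e_inner_u} gives $M=\alpha e^{-\eta}+O(t^{-p})$.

Otherwise, stop at the first $j\ge1$ with $c_j\ne0$. The function $\tilde u=\alpha u^a(t,z-\eta)+c_j\Phi_j(t,z-\zeta)$ satisfies the conditions with $\sigma=q'\in(j,j+\frac14]$. Now \eqref{e_inner_u} gives
\[
M=\alpha e^{-\eta}+\big(c_je^{-a_0}\phi_j'(0)+o(1)\big)t^{-j}.\qedhere
\]
\end{proof}

\section{Self-Similar Variables}\label{s_self}

Let $\tau=\log t$, $y=(z-\xi)/\sqrt t$ and $\beta=t\dot\xi$. Writing $u=t^{-1}w(\tau,y)$, we find
\begin{equation}\label{e_w}
w_\tau+Aw=e^{-\tau/2}\beta w_y,\qquad A=-\partial_y^2-\frac y2\partial_y-1.
\end{equation}
With the Dirichlet condition, $A$ is self-adjoint on $H=L^2((0,\infty),e^{y^2/4}dy)$, whose norm we write $\|\cdot\|$. The functions $e_k=\phi_k/\|\phi_k\|$, $k\ge0$, form an orthonormal basis with $Ae_k=ke_k$. We have
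\[
\|f'\|^2=\langle(A+1)f,f\rangle,\qquad \|e_k'\|_\infty^2=e_k'(0)^2=\frac{(2k+1)!}{2\sqrt\pi\,4^k(k!)^2}\le C(k+1)^{1/2}.
\]
The supremum is attained at $0$ because $\phi_k'$ is an even derivative of a Gaussian. For any $f$ vanishing at infinity, we also have $\|f\|\le C\|f'\|$ and $|f(y)|\le C\|f'\|e^{-y^2/8}$.

Let $V$ be the Banach space of $f\in H\cap C^1[0,\infty)$ with $f(0)=0$ and $\|f\|_V=\|f'\|+\|f'\|_\infty<\infty$. It contains the domain $D(A)$. Solutions are understood in $H^1_{\rm loc}(H)\cap L^2_{\rm loc}(D(A))$. If $v_0$ has compact support, the Gaussian bound on $u$ and parabolic regularity place $w$ in this class for $\tau\in\R$.

For $\nu\in\{\frac12,1,\frac32,\dots\}$, let $\Pi_<$, $\Pi_=$ and $\Pi_>$ project onto the modes $k<\nu$, $k=\nu$ and $k>\nu$. Define
\[
G_\nu(\sigma)=e^{-\sigma(A-\nu)}\Pi_>\ \text{ for }\sigma>0,\qquad G_\nu(\sigma)=-e^{-\sigma(A-\nu)}\Pi_<\ \text{ for }\sigma<0.
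\]

\begin{lem}\label{l_green}
With $C$ independent of $\nu$,
\[
\|G_\nu(\sigma)\|_{H\to V}\le C\nu^{1/2}|\sigma|^{-3/4}e^{-|\sigma|/3},\qquad\|\Pi_=\|_{H\to V}\le C\nu^{1/2}.
\]
Moreover, $\Pi_=$ and $G_\nu(\sigma)$, for $\sigma\ge1$, have norm at most $C$ on $V$.
\end{lem}

\begin{proof}
An operator $e_k\mapsto\lambda_ke_k$ maps $H$ to $V$ with norm at most
\[
\sup_k(k+1)^{1/2}|\lambda_k|+C\Big(\sum_k(k+1)^{1/2}\lambda_k^2\Big)^{1/2}.
\]
For $d=|k-\nu|\ge\frac12$ we have $k+1\le8\nu d$ and $e^{-d|\sigma|}\le e^{-|\sigma|/3}e^{-d|\sigma|/3}$. This gives the first two bounds. In the same way, the norm on $V$ is at most $\sup|\lambda_k|+C(\sum\lambda_k^2)^{1/2}$, which gives the last two.
\end{proof}

The next lemma is a variant of \cite[Lemma 4.1]{Hen}.

\begin{lem}\label{l_leading}
Let $\beta$ be bounded, let $i\in\{0,1\}$, and let $w_\tau+(A-i)w=e^{-\tau/2}\beta w_y$ for large $\tau$. If $i=1$, assume that $\langle w,e_0\rangle=O(e^{-\tau/2})$. Then $\|w-c\phi_i\|_V\lesssim e^{-\tau/2}$ for some $c\in\R$.
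\end{lem}

\begin{proof}
The quantity $Q=\langle(A-i)w,w\rangle+i\langle w,e_0\rangle^2$ is non-negative, and $\|w_y\|^2\le Q+2\|w\|^2$. Testing the equation with $w$ gives
\[
\frac12\frac d{d\tau}\|w\|^2+Q\lesssim e^{-\tau/2}\big(1+Q+\|w\|^2\big).
\]
Hence $\|w\|$ and $\int_\tau^{\tau+1}\|w_y\|^2$ are bounded. Testing with $(A+1)w$ gives $\frac d{d\tau}\|w_y\|^2\lesssim\|w_y\|^2$, so $\|w_y\|$ is bounded. The right side of the equation is therefore $O(e^{-\tau/2})$ in $H$, and $\langle w,e_i\rangle$ converges at this rate. The higher modes are $O(e^{-\tau/2})$ in $V$, by Duhamel's formula and Lemma \ref{l_green} with $\nu=i+\frac12$.
\end{proof}

The last lemma rules out decay faster than every exponential. It allows the equation to involve the derivative at the boundary.

\begin{lem}\label{l_quotient}
Let $D\not\equiv0$ solve $D_\tau+AD=h$ on $\R$. Suppose that on each half-line $[\tau_1,\infty)$,
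\[
\|h\|\le C(\tau_1)\,e^{-\tau/2}\big(\|D_y\|+|D_y(\tau,0)|\big).
\]
Then there is an integer $j\ge0$ such that $\tau^{-1}\log\|D\|\to-j$, and $D/\|D\|\to\pm e_j$ along a sequence of times tending to infinity.
\end{lem}

\begin{proof}
Take $\tau_1$ with $D(\tau_1)\ne0$, and let $[\tau_1,\tau_2)$ be the maximal interval on which $D\ne0$. Put $\lambda=\|D_y\|^2/\|D\|^2\ge1$ and $B=A+1-\lambda$. For $K\ge1$, the Cauchy-Schwarz inequality gives
\[
|D_y(\tau,0)|^2\le C\sum_{k\ge1}\frac{k^{1/2}}{(k-\lambda)^2+K^2\lambda}\,\big(\|BD\|^2+K^2\lambda\|D\|^2\big).
\]
Splitting the sum at $k=2\lambda$ shows that it is at most $CK^{-1/2}$, uniformly in $\lambda$. Choosing $K$ large, we get $\|h\|^2\le\frac12\|BD\|^2+Ce^{-\tau}\lambda\|D\|^2$. Consequently,
\[
\lambda_\tau\|D\|^2=-2\|BD\|^2+2\langle BD,h\rangle\le-\tfrac12\|BD\|^2+Ce^{-\tau}\lambda\|D\|^2.
\]
Thus $\lambda$ is bounded and has a limit at $\tau_2$, and both $\|BD\|/\|D\|$ and $\|h\|/\|D\|$ are square integrable on $[\tau_1,\tau_2)$. Since
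\[
\frac d{d\tau}\log\|D\|=1-\lambda+\frac{\langle h,D\rangle}{\|D\|^2},
\]
we must have $\tau_2=\infty$. Along a sequence of times, $\|BD\|/\|D\|\to0$. Hence $\lambda-1$ tends to an eigenvalue $j$, and both conclusions follow.
\end{proof}

\section{Proof of Lemma \ref{l_main}}\label{s_lemma}

Suppose first that $M\equiv1$ and that $\xi$ is smooth. Differentiating $W=W_z=e^\xi$ along the boundary shows that the caloric function $\theta=W_t=W_{zz}$ satisfies
\begin{equation}\label{e_stefan}
\theta(t,\xi)=0,\qquad\theta_z(t,\xi)=\dot\xi e^\xi,\qquad -\int_\xi^\infty\theta\,dz=e^\xi.
\end{equation}
Write $\theta=t^{-2}\Theta(\tau,y)$ and $m(\Theta)=-\int_0^\infty\Theta\,dy$. Then $e^\xi=t^{-3/2}m(\Theta)$, and
\begin{equation}\label{e_Theta}
\Theta_\tau+(A-1)\Theta=e^{-\tau/2}g,\qquad g=\beta\Theta_y,\qquad\beta=\frac{\Theta_y(\tau,0)}{m(\Theta)}.
\end{equation}
The map $\Theta\mapsto g(\Theta)$ is smooth from $\{m>0\}\subset V$ to $H$. We solve \eqref{e_Theta} formally, then exactly, and then recover $W$.

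\subsection*{The formal solution}
We look for series $\sum\Theta_n$, $\sum\beta_n$ and $\sum g_n$ whose $n$th terms are $e^{-n\tau/2}$ times a polynomial in $\tau$ of degree at most $n/2$. We take $\Theta_0=e^{a_0}\phi_1$ and require
\begin{equation}\label{e_recursion}
\begin{gathered}
(\partial_\tau+A-1)\Theta_n=e^{-\tau/2}g_{n-1},\qquad\sum_{k\le n}\beta_k\,m(\Theta_{n-k})=\partial_y\Theta_n(\tau,0),\\
g_n=\sum_{k\le n}\beta_k\,\partial_y\Theta_{n-k},\qquad \log m\Big(\sum_n\Theta_n\Big)=\sum_ne^{-n\tau/2}P_n(\tau),
\end{gathered}
\end{equation}
where the last identity is one of formal series. Note that $m(\phi_{j+1})=\phi_j'(0)$, so $m(\Theta_0)=e^{a_0}$ and $\beta_0=-\frac32$.

For odd $n$, the operator $A-1-\frac n2$ is invertible. Thus $\Theta_n$ is unique, with values in $D(A)$ and degree at most $(n-1)/2$. For $n=2j$, the operator has the kernel $\R\phi_{j+1}$. Solving in this direction raises the degree by one, to at most $j$, and leaves a free term $ce^{-j\tau}\phi_{j+1}$. This term adds $ce^{-a_0}\phi_j'(0)$ to $P_{2j}$, so exactly one choice gives $P_{2j}(0)=a_j$. This defines the polynomials $P_n$, and it shows that the formal solutions are parametrized bijectively by $a$.

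\subsection*{The exact solution}
Let $S=\sum_{n<N}\Theta_n$. Then $\Theta=S+R$ solves \eqref{e_Theta} on $[\tau_0,\infty)$ if
\[
R(\tau)=\int_{\tau_0}^\infty e^{-N(\tau-\sigma)/2}\,G_{1+N/2}(\tau-\sigma)\,e^{-\sigma/2}\Big[g(S+R)-\sum_{n<N-1}g_n\Big](\sigma)\,d\sigma.
\]
There is no resonant mode here, since $N$ is odd. Work with continuous $V$-valued functions and the norm $\sup\tau^{-N}e^{N\tau/2}\|R\|_V$. By \eqref{e_recursion} and Lemma \ref{l_green}, the right side is bounded at $R=0$, uniformly for large $\tau_0$. Its Lipschitz constant on any fixed ball is $O(e^{-\tau_0/2})$. For large $\tau_0$ it therefore has a fixed point, and
\begin{equation}\label{e_model}
\Big\|\Theta-\sum_{n<N}\Theta_n\Big\|_V+\Big|\beta-\sum_{n<N}\beta_n\Big|\lesssim\tau^Ne^{-N\tau/2}.
\end{equation}

Define $\xi^a$ by $e^{\xi^a}=t^{-3/2}m(\Theta)$. Integrating \eqref{e_Theta} in $y$ gives $m(\Theta)_\tau=(\beta+\frac32)m(\Theta)$, that is, $t\dot\xi^a=\beta$. Together with \eqref{e_model}, this proves (i). It also shows that $\beta_n=\partial_\tau(e^{-n\tau/2}P_n)$ for $n\ge1$.

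With $y=(z-\xi^a)/\sqrt t$, put $W^a=e^z$ for $y\le0$, and for $y>0$ put
\[
W^a=t^{-1}\mathcal I\Theta,\qquad \mathcal I\Theta(y)=\int_y^\infty(y'-y)\Theta(y')\,dy'.
\]
The function $W^a_{zz}=t^{-2}\Theta$ is caloric with Gaussian decay, so $W^a$ is caloric too, and the bounds in (ii) hold. At the boundary, $W^a_z=e^{\xi^a}$ and $W^a_t=0$. Hence the limit of $W^a$ from the right has the same time derivative as $e^{\xi^a}$. Both tend to zero, so they are equal. For large $t$ we have $W^a_{zz}\le Ct^{-2}\le e^z$ on $z>\xi^a$, and thus $W^a\le e^z$. This proves (ii).

Finally, $\mathcal I\phi_{j+1}=\phi_j$ and $\xi^a=O(\log t)$, which gives the first claim of (iii). If $a$ and $b$ first differ at $j\ge1$, then by \eqref{e_model} the two solutions $\Theta$ differ by
\[
\frac{e^{a_0}(b_j-a_j)}{\phi_j'(0)}\,e^{-j\tau}\phi_{j+1}+O\big(\tau^Ne^{-(j+1/2)\tau}\big)
\]
in $V$, while $\xi^b-\xi^a=O(t^{-j})$. This gives the second claim and proves Lemma \ref{l_main}. \qed

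\subsection*{The first coefficients}
We now verify \eqref{e_constants}, following \cite{BBD}. By the degree bound, $P_1$ is a constant and $P_2=\mu\ell+a_1$ for some $\mu$. The function $u^a$ has slope $e^{\xi^a}$ at the boundary. Testing its equation against $e^{-\eps z-\eps^2t}$ gives, for $\eps>0$,
\[
\int_T^\infty e^{-\eps^2t+(1-\eps)\xi^a}\,dt=e^{-\eps^2T}\int e^{-\eps z}u^a(T,z)\,dz.
\]
The right side is smooth at $\eps=0$. On the left we insert
\[
e^{(1-\eps)(\xi^a-a_0)}=t^{(3\eps-3)/2}\Big[1+(1-\eps)\Big(\frac{P_1}{\sqrt t}+\mu\frac{\log t}t\Big)+\frac{c(\eps)}t+O\Big(\frac{\log^3t}{t^{3/2}}\Big)\Big],
\]
where $c(\eps)$ is a polynomial. The remainder contributes a polynomial in $\eps$ plus $o(\eps^3)$. For the other terms we use
\[
\int_T^\infty e^{-\eps^2t}t^{h-1}\,dt=\Gamma(h)\eps^{-2h}-\sum_{k\ge0}\frac{(-\eps^2)^kT^{h+k}}{k!\,(h+k)}
\]
and its derivative in $h$. The series is meromorphic in $\eps$ for the values of $h$ that occur. Hence, for some constant $c'$,
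\[
\eps^{-3\eps}\Big[\eps\,\Gamma\big(\tfrac{3\eps-1}2\big)+(1-\eps)P_1\eps^2\,\Gamma\big(\tfrac{3\eps-2}2\big)-2\mu\Gamma(-\tfrac32)\eps^3\log\eps+c'\eps^3\Big]
\]
is a Laurent polynomial up to $o(\eps^3)$. Write the first two terms in the bracket as $b_1\eps+b_2\eps^2+\cdots$. The coefficient of $\eps^2\log\eps$ must vanish, so $b_1=-2\sqrt\pi-\frac23P_1=0$ and $P_1=-3\sqrt\pi$. Then
\[
b_2=\sqrt\pi\Big(3\frac{\Gamma'}{\Gamma}(2)-3\frac{\Gamma'}{\Gamma}(-\tfrac12)-2\Big)=\sqrt\pi\,(6\log2-5).
\]
The coefficient of $\eps^3\log\eps$ gives $3b_2+\frac83\sqrt\pi\mu=0$, which is the stated value of $\mu$.

\section{Adapting the Drift to the Initial Datum}\label{s_tuning}

\begin{proof}[Proof of Theorem \ref{t_rates}(c)]
Let $w_*$ and $\beta_*$ belong to the boundary $X_*$. Let $w^a=\mathcal I\Theta-e^{-\tau/2}(\mathcal I\Theta)_y$ be the self-similar form of $u^a$; it solves \eqref{e_w} with $\beta^a=t\dot\xi^a$. By \eqref{e_model} and Lemma \ref{l_leading},
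\[
\|\partial_y(w^a-e^{a_0}\phi_0)\|+\|\partial_y(w_*-\alpha_*w^a)\|\lesssim e^{-\tau/2}
\]
for some $\alpha_*$, which is positive by the proof of (b). We correct $\beta_*$ on one interval so as to remove the slow modes of the difference.

Let $\nu=N/2$ and $J=(N-1)/2$. Choose $\chi_1,\dots,\chi_J\in C_c^\infty(0,1)$ with
\[
\int\chi_i\,d\sigma=0,\qquad\int e^{(k-1/2)\sigma}\chi_i(\sigma)\,d\sigma=\delta_{ik}\qquad(1\le i,k\le J).
\]
This is possible because distinct exponentials are linearly independent. For large $\tau_0$, put $\eps=e^{-\tau_0/2}$. For $\lambda=(\lambda_0,\dots,\lambda_J)$ in a fixed ball, put
\[
\alpha=\alpha_*+\eps\lambda_0,\qquad\chi(\tau)=\sum_{i=1}^J\lambda_i\chi_i(\tau-\tau_0),\qquad\beta=\beta_*+\chi.
\]
The corresponding boundary $X$ equals $X_*$ outside $\tau_0<\tau<\tau_0+1$. The difference $d=w-\alpha w^a$ is the solution of
\[
d_\tau+Ad=h:=e^{-\tau/2}\big[\beta d_y+\alpha(\beta-\beta^a)w^a_y\big],\qquad d(\tau_0)=d_0:=(w_*-\alpha w^a)(\tau_0).
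\]
Consider instead the linear integral equation
\[
d(\tau)=e^{-(\tau-\tau_0)A}\Pi_>d_0+\int_{\tau_0}^\infty e^{-\nu(\tau-\sigma)}G_\nu(\tau-\sigma)h(\sigma)\,d\sigma.
\]
We have $\beta_*-\beta^a=O(\tau^Ne^{-\nu\tau})$. By Lemma \ref{l_green} and a Neumann series, the integral equation has a solution, continuous in $\lambda$, with $\|d_y\|\le C\eps e^{-\nu(\tau-\tau_0)}$. For this solution,
\[
h=\alpha_*e^{a_0}e^{-\tau/2}\chi\,\phi_0'+o(\eps)e^{-\nu(\tau-\tau_0)}\qquad\text{in }H,
\]
as $\tau_0\to\infty$, uniformly on the ball. It has the initial value $d_0$ exactly when
\[
\langle d_0,e_k\rangle+\int_{\tau_0}^\infty e^{k(\sigma-\tau_0)}\langle h(\sigma),e_k\rangle\,d\sigma=0\qquad\text{for }0\le k\le J.
\]
After division by $\eps$, these conditions read
\[
\mathcal L\lambda=-\eps^{-1}\big(\langle(w_*-\alpha_*w^a)(\tau_0),e_k\rangle\big)_{0\le k\le J}+o(1).
\]
Here $\mathcal L$ is a fixed triangular matrix with diagonal entries $-e^{a_0}\|\phi_0\|$ and $\alpha_*e^{a_0}\langle\phi_0',e_k\rangle$, $1\le k\le J$. The function $f=\phi_0'$ solves the differential equation $Af=\frac12f$ with $f(0)=1$. Green's identity gives $(k-\frac12)\langle\phi_0',e_k\rangle=e_k'(0)\ne0$, so $\mathcal L$ is invertible.

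The first term on the right is bounded and independent of $\lambda$. Choosing first the ball and then $\tau_0$ large, we obtain a solution $\lambda$ from Brouwer's theorem. For this boundary, $\alpha>0$ and $\|w-\alpha w^a\|_\infty\lesssim t^{-N/2}$. By Lemma \ref{l_main}(i), \eqref{e_Hq2} holds with exponent $p$, and \eqref{e_inner_u} gives $M=\alpha+O(t^{-p})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_limit}]
The difference $D=w-\tilde w$ solves \eqref{e_w}, with $\beta$ bounded on every half-line $[\tau_1,\infty)$. It is not identically zero, because $v_0\ne\tilde v_0$. Let $j$ be given by Lemma \ref{l_quotient}.

The function $e_j$ changes sign $j$ times, so $v-\tilde v$ changes sign at least $j$ times at some large time. Convolution with a Gaussian does not increase the number of sign changes \cite{Karlin}, and neither does multiplication by an indicator function. By killing at dyadic times, we see that the solution operator of \eqref{e_v} is a limit of products of these operations. Hence $v_0-\tilde v_0$ changes sign at least $j$ times.

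Suppose that $M$ and $\tilde M$ both equal $1+O(t^{-p})$. The proof of Theorem \ref{t_rates}(a) provides sequences $a$ and $\tilde a$ for which \eqref{e_Hq} holds with exponent $p$. Both $X_{a,N}$ and $X_{\tilde a,N}$ agree on average with $X$ up to $O(t^{-p})$, so $a_k=\tilde a_k$ for $k<p$. By Lemma \ref{l_main}(iii), $W-\tilde W=O(t^{-1-p})$ for $z\ge0$. Interior estimates then give $D=O(e^{-p\tau})$ for $1\le y\le2$. By Lemma \ref{l_quotient}, this forces $p\le j$.
\end{proof}

\section{Proof of Theorem \ref{t_exact}}\label{s_exact}

Let $X=L$. Since $L$ is smooth, \eqref{e_stefan} and \eqref{e_Theta} hold for all $t>0$, and $\Theta$ is continuous with values in $V$.

\subsection*{The leading term}
The first half of the proof of Theorem \ref{t_rates}(a) gives $W=O(1/t)$ for $z\ge0$. By \eqref{e_bpt}, we may take $\zeta=-\frac32\log t-C\le\xi$ and $q=1$ in \eqref{e_barrier}. Interior estimates give $\theta=O(t^{-2})$ on the curve $r=1$, and $\theta$ vanishes at $z=\xi$. Hence $|\theta|\le K\psi$, so $\theta=O(t^{-5/2})$ for $0\le z-\xi\le1$.

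Put $k=1+\sup_{[t-1,t]}|\dot\xi|$. In the moving frame, on a parabolic cylinder of radius $1/k$, the rescaled drift is at most one. The boundary gradient estimate therefore gives $|\theta_z(t,\xi)|\lesssim kt^{-5/2}$. By \eqref{e_stefan},
\[
|\dot\xi(t)|\lesssim t^{-1}\Big(1+\sup_{[t-1,t]}|\dot\xi|\Big).
\]
It follows that $\dot\xi$ is bounded for large $t$, and then that $\beta=t\dot\xi$ is bounded. Also $m(\Theta)=t^{3/2}e^\xi\to e^{a_0}$ and $\langle\Theta,\phi_0\rangle=tW(t,\xi)=O(e^{-\tau/2})$. Lemma \ref{l_leading} gives $\Theta\to\Theta_0=e^{a_0}\phi_1$ in $V$.

\subsection*{The expansion}
Let $\omega_0=1$. For $n\ge1$, let $\tau_n=\log n$ and
\[
\omega_n(\tau)=e^{-n\tau/2}\,n^{n/2-\lfloor n/2\rfloor}\Big(n+\tfrac12|\tau-\tau_n|\Big)^{\lfloor n/2\rfloor}.
\]
The base $n+\frac12|\tau-\tau_n|$ increases with $n$. From this one checks that, for all real $\tau$ and $\sigma$,
\begin{equation}\label{e_weights}
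\begin{gathered}
\omega_k\omega_l\le\omega_{k+l},\qquad e^{-\tau/2}\omega_{n-1}\le n^{-1/2}\omega_n,\qquad e^{n\sigma/2}\omega_n(\sigma)\le e^{|\sigma-\tau|/4}e^{n\tau/2}\omega_n(\tau),\\
\Big|\int_{\tau_n}^\tau e^{(n-1)\sigma/2}\omega_{n-1}(\sigma)\,d\sigma\Big|\le4n^{-1/2}e^{n\tau/2}\omega_n(\tau)\qquad\text{for even }n.
\end{gathered}
\end{equation}
Moreover, $\omega_n(\tau_n)=1$, and $e^{n\tau/2}\omega_n$ is smallest at $\tau_n$. The factors $n^{-1/2}$ here will cancel the factors $\nu^{1/2}$ in Lemma \ref{l_green}.

For $f=\Theta,\beta,g$, measured in $V$, $\R$ and $H$ respectively, let
\[
R_nf=f-\sum_{k<n}f_k,\qquad[f]_n=\sup_{\tau\ge0}\frac{\|R_nf\|}{\omega_n},\qquad\{f\}_n=\sup_{\tau\in\R}\frac{\|f_n\|}{\omega_n}.
\]
Let $B_n$ be the sum of these six numbers; $B_0$ is finite. We choose the free constants in \eqref{e_recursion} one at a time, and prove that
\begin{equation}\label{e_catalan}
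B_n\le CS_n,\qquad S_n=B_{n-1}+\sum_{0<k<n}B_kB_{n-k},
\end{equation}
with $C$ independent of $n$. Let $\nu=1+n/2$. The induction hypothesis is that $\Theta_k$ has been chosen and $B_k<\infty$ for $k<n$, and that
\begin{equation}\label{e_lowmodes}
\langle R_n\Theta,e_k\rangle=o(e^{-(k-1)\tau})\qquad\text{for }k<\nu.
\end{equation}
This holds for $n=1$.

First we bound the remainder $R=R_n\Theta$. For $0\le\tau\le\tau_n+1$ we have $\omega_{n-1}\le2\omega_n$, so $R=R_{n-1}\Theta-\Theta_{n-1}$ has norm at most $2B_{n-1}\omega_n$. For larger $\tau$ we use the equation $R_\tau+(A-1)R=e^{-\tau/2}R_{n-1}g$. By \eqref{e_lowmodes}, the modes below $\nu$ may be integrated from infinity. With $h=e^{(n-1)\tau/2}R_{n-1}g$, this gives
\[
e^{n\tau/2}R(\tau)=e^{n\tau_n/2}\big(G_\nu(\tau-\tau_n)+\Pi_=\big)R(\tau_n)+\int_{\tau_n}^\tau\Pi_=h\,d\sigma+\int_{\tau_n}^\infty G_\nu(\tau-\sigma)h(\sigma)\,d\sigma.
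\]
Recall that $\Pi_==0$ for odd $n$. Lemma \ref{l_green} and \eqref{e_weights} yield $[\Theta]_n\le CB_{n-1}$.

Next, \eqref{e_Theta} and \eqref{e_recursion} give
\begin{align*}
m(\Theta)R_n\beta&=\partial_yR_n\Theta(\tau,0)-\sum_{k<n}\beta_k\,m(R_{n-k}\Theta),\\
R_ng&=(R_n\beta)\Theta_y+\sum_{k<n}\beta_k\,\partial_yR_{n-k}\Theta.
\end{align*}
Since $m(\Theta)$ is bounded below by a positive constant for $\tau\ge0$, we get $[\beta]_n+[g]_n\le CS_n$.

Finally we choose $\Theta_n$. For even $n$, the function $e^{n\tau/2}\Pi_=(R_n\Theta-\Theta_n)$ has the integrable derivative $e^{(n-1)\tau/2}\Pi_=R_ng$. We choose the free constant so that this function tends to zero. For either parity, \eqref{e_lowmodes} then holds at the next stage. Evaluating at $\tau_n$ and using \eqref{e_weights}, we find
\[
\|\Pi_=\Theta_n(\tau_n)\|_V\le C[\Theta]_n+Cn^{1/2}[g]_n\int_{\tau_n}^\infty e^{-\sigma/2}e^{(\sigma-\tau_n)/4}\,d\sigma\le CS_n.
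\]
With $k_n=e^{(n-1)\tau/2}g_{n-1}$, which is a polynomial, we have for all real $\tau$
\[
e^{n\tau/2}\Theta_n(\tau)=e^{n\tau_n/2}\Pi_=\Theta_n(\tau_n)+\int_{\tau_n}^\tau\Pi_=k_n\,d\sigma+\int_{\R}G_\nu(\tau-\sigma)k_n(\sigma)\,d\sigma.
\]
Hence $\{\Theta\}_n\le CS_n$, and \eqref{e_recursion} gives $\{\beta\}_n+\{g\}_n\le CS_n$. This proves \eqref{e_catalan}.

By \eqref{e_catalan}, the $B_n$ with $n\ge1$ are dominated by the Taylor coefficients of the solution of
\[
b(s)=C\big(s(B_0+b(s))+b(s)^2\big),\qquad b(0)=0.
\]
This solution is analytic near $0$ by the implicit function theorem, so $B_n\le K^n$. The formal solution that we have chosen corresponds to a sequence $a$. Since $\xi_\tau=\beta$, we obtain for $n\ge1$ and $t\ge1$
\[
|L(t)-X_{a,n}(t)|=\Big|\int_\tau^\infty R_n\beta\,d\sigma\Big|\le4K^n\omega_n(\tau)\le4K^n\Big(\frac{2n+\log t}t\Big)^{n/2}.
\]
After enlarging $K$, this is the stated bound. The choice $n=\lfloor ct\rfloor$ with $2cK^2\le e^{-2}$ gives the exponential estimate.

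\subsection*{Injectivity}
Suppose that $a(v_0)=a(\tilde v_0)$. Then $\Theta$ and $\tilde\Theta$ have the same formal series, so $D=e^{-\tau}(\Theta-\tilde\Theta)$ decays faster than every exponential. By \eqref{e_Theta},
\[
D_\tau+AD=e^{-\tau/2}\big[\beta D_y+e^{-\tau}(\beta-\tilde\beta)\tilde\Theta_y\big].
\]
On each half-line $[\tau_1,\infty)$, the norms of $\Theta$ and $\tilde\Theta$ in $V$ are bounded, and $m(\Theta)$ and $m(\tilde\Theta)$ are bounded away from zero. Hence $e^{-\tau}|\beta-\tilde\beta|\le C(|D_y(\tau,0)|+\|D\|)$ there. Lemma \ref{l_quotient} shows that $D\equiv0$ on $\R$. Since $\Theta$ determines $\xi$ and $W$, we get $v=\tilde v$ for all $t>0$. Letting $t\downarrow0$ gives $v_0=\tilde v_0$. \qed

\end{document}
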